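\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The optimal range of Strichartz estimates]{The Optimal Range of Strichartz Estimates for the $(k,a)$-Generalized Laguerre Operators}
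\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41; 33C52; 22E45}

\begin{document}

\begin{abstract}
We determine all root systems, non-negative multiplicity functions $k$ and parameters $a>0$ for which the operators $a^{-1}(-|x|^{2-a}\Delta_k+|x|^a)$ and $-|x|^{2-a}\Delta_k$ satisfy the Strichartz estimates. They hold, with all end-points, if the homogeneous dimension is at least the largest local dimension of the Dunkl measure away from the origin. Otherwise every non-trivial one fails. For $n\ge2$ the range contains $0<a\le2$, and it extends beyond $a=2$ when the roots of positive multiplicity span $\R^n$. This completes a theorem of Taira and Tamori. We also obtain sharp weighted estimates for every $a>0$. The proof cancels the conjugate points by combining propagators with shifted Bessel orders, and passes to root subsystems by a smoothing estimate.
\end{abstract}

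\maketitle

\section{Introduction}

The free Schr\"odinger group on $\R^n$ obeys the Strichartz estimates
\[
\|e^{it\Delta}u\|_{L^p(\R;L^q(\R^n))}\le C\|u\|_{L^2(\R^n)},\qquad \frac2p+\frac nq=\frac n2,\quad p,q\ge2,\quad (p,q,n)\ne(2,\infty,2);
\]
see \cite{St,GV,Y}, and \cite{KT} for the end-point $p=2$. On bounded time intervals they also hold for the harmonic oscillator. A single number, the dimension, fixes the exponents. For the operators studied here, the dimension seen by dilations differs from the dimension seen near a point. We show that comparing the two decides whether the estimates hold.

Let $\cR$ be a reduced root system in $\R^n$, consisting of unit vectors. It need not be crystallographic and need not span $\R^n$. Let $k\colon\cR\to[0,\infty)$ be invariant under the reflections $r_\alpha$, $\alpha\in\cR$, and let $\Delta_k$ be the Dunkl Laplacian. For $a>0$, Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO} introduced the operators
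\[
L_{k,a}:=-|x|^{2-a}\Delta_k,\qquad H_{k,a}:=\frac{L_{k,a}+|x|^a}{a},
\]
and raised the problem of Strichartz estimates for them. Ben Sa\"{\i}d \cite{B} treated $a=1$ and Mejjaoli \cite{M} treated $a=2$; see also \cite{MS}. The most general result that we know is that of Taira and Tamori \cite[Theorems 1.1 and 1.3]{TT}. It gives the estimates in three cases:
\begin{itemize}
\item $n=1$ and $a\ge2-4k$;
\item $n\ge2$, and $0<a\le1$ or $a=2$;
\item $n\ge2$, $1<a<2$ and $k\equiv0$, without the inhomogeneous end-point estimates.
\end{itemize}
For $n\ge2$ this leaves open those end-points, the range $1<a<2$ with $k\not\equiv0$, and the range $a>2$, where they expected the estimates to fail \cite[Remark 1.2]{TT}. They also asked whether their estimates are optimal. We settle all of these questions.

When $k\equiv0$, the problem is related to analysis on the cone over a round sphere of radius $a/2$. Ford \cite{F} proved dispersive estimates on two-dimensional cones. In higher dimensions, conjugate points can destroy the dispersive estimate \cite{Ta} (see \cite{JZ} for positive results). Zhang and Zheng \cite{ZZ} nevertheless proved Strichartz estimates on every cone with a smooth cross-section, by the microlocal method of \cite{HZ}. For $k\not\equiv0$ the operator on the cross-section is singular and non-local, so these results do not apply.

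\subsection{Main theorem}

Put
\[
w_k(x):=\prod_{\alpha\in\cR}|\alpha\cdot x|^{k(\alpha)},\qquad N_k:=n+\sum_{\alpha\in\cR}k(\alpha),\qquad \sigma=\sigma_{k,a}:=\frac{N_k+a-2}{a},
\]
and $L^q:=L^q(\R^n;|x|^{a-2}w_k(x)\,dx)$. We assume $\sigma>0$ throughout, which is automatic for $n\ge2$. The operators $H_{k,a}$ and $L_{k,a}$ are given the self-adjoint realizations on $L^2$ that come from the unitary representation of \cite[Theorem 3.30]{BKO}. For $\tau>0$, a pair $(p,q)\in[2,\infty]^2$ is \emph{$\tau$-admissible} if
\[
\frac1p+\frac\tau q=\frac\tau2,\qquad (p,q,\tau)\ne(2,\infty,1).
\]
The number $2\sigma$ is the dimension of the measure at the origin, when $|x|^{a/2}$ is used as the radial distance. The largest dimension of the measure at any other point is
\begin{equation}\label{dk}
d_k:=\max_{x\in\R^n\setminus\{0\}}\Big(n+\sum_{\alpha\in\cR,\ \alpha\cdot x=0}k(\alpha)\Big).
\end{equation}
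We consider the estimates
\begin{align}
\|e^{-itH_{k,a}}u\|_{L^p([-T,T];L^q)}&\le C\|u\|_{L^2},\label{hom}\\
\Big\|\int_0^te^{-i(t-s)H_{k,a}}f(s)\,ds\Big\|_{L^{p_1}([-T,T];L^{q_1})}&\le C\|f\|_{L^{p_2^*}([-T,T];L^{q_2^*})},\label{inhom}
\end{align}
where $^*$ denotes the conjugate exponent.

\begin{Theorem}\label{main}
Let $n\ge1$, $k\ge0$, $a>0$ with $\sigma>0$, and let $T>0$.
\begin{itemize}
\item[(i)] If $2\sigma\ge d_k$, then \eqref{hom} and \eqref{inhom} hold for all $\sigma$-admissible pairs $(p,q)$, $(p_1,q_1)$, $(p_2,q_2)$, end-points included.
\item[(ii)] If $2\sigma<d_k$, then \eqref{hom} fails for all $p\in[1,\infty]$ and $q\in(2,\infty]$. Moreover, \eqref{inhom} fails for all $p_1,p_2\in[1,\infty]$ and $q_1,q_2\in[2,\infty]$ with $(q_1,q_2)\ne(2,2)$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem}
(1) For $n=1$ we have $d_k=1$, and the condition reads $a\ge2-4k$. So the one-dimensional result of \cite{TT} is optimal. For $n=2$ and $k\equiv0$, the condition holds for every $a$, in agreement with \cite{F}.

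(2) In all other cases $n\ge2$ and $N_k\ge d_k>2$, and the condition reads
\[
0<a\le a_k:=2\,\frac{N_k-2}{d_k-2}.
\]
We always have $a_k\ge2$, with equality exactly when the roots with $k(\alpha)>0$ do not span $\R^n$. The failure for $a>2$ expected in \cite{TT} is therefore correct in the non-spanning case, for instance when $k\equiv0$ and $n\ge3$. It is incorrect in the spanning case. For the dihedral system with $2m\ge4$ roots in $\R^2$ and constant $k>0$, the range is $0<a\le2m$.

(3) The exponents are optimal too. Let $p\in[2,\infty]$, $q\in(2,\infty]$ and $(p,q,\sigma)\ne(2,\infty,1)$. Then \eqref{hom} holds if and only if $2\sigma\ge d_k$ and $1/p+\sigma/q\ge\sigma/2$. Sufficiency follows from (i) and H\"older's inequality in $t$. For necessity see Section \ref{sec:nec}.
\end{Remark}

Without the confining potential, the estimates are global in time.

\begin{Theorem}\label{global}
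Theorem \ref{main} remains true with $L_{k,a}$ in place of $H_{k,a}$. In part {\rm(i)}, the interval $[-T,T]$ may then be replaced by $\R$.
\end{Theorem}

Both results come from a more general one, which also provides a substitute when $a>a_k$. For $\tau>0$ and $1\le q\le\infty$, let
\[
\|u\|_{L^q_\tau}:=\big\||x|^{a(\sigma-\tau)(\frac12-\frac1q)}u\big\|_{L^q}.
\]
Thus $L^2_\tau=L^2$ and $L^q_\sigma=L^q$.

\begin{Theorem}\label{weighted}
Let $n\ge2$, $N_k>2$, $a>0$ and $\tau>0$. Then Theorems \ref{main} and \ref{global} remain true when every space $L^q$ is replaced by $L^q_\tau$, and $\sigma$ is replaced by $\tau$ in the conditions and in the definition of admissibility. In particular, for every $a>0$, the weighted estimates hold if and only if $2\tau\ge d_k$.
\end{Theorem}

The case $k\equiv0$, $2\tau=n$ of these estimates is contained in \cite[Theorem 1.1]{ZZ}. If $d_k\le2\tau<2\sigma$, the weight grows at infinity when $q>2$. This occurs for the Dunkl Laplacian itself ($a=2$) whenever $d_k<N_k$.

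\subsection{Key theorem}

For $\nu\ge0$, let $Z_m^\nu=\frac{m+\nu}{\nu}C_m^\nu$, where $C_m^\nu$ is the Gegenbauer polynomial and a limit is taken if $\nu=0$. Let $b>0$. To a finite sum $\eta(\zeta)=\sum_jc_je^{-\delta_j\zeta}$ with $c_j\in\mathbb C$ and $\delta_j\ge0$ we attach
\[
\sI_\eta(y,\cos\varphi):=\sum_jc_j\sum_{m=0}^\infty e^{-\frac{\pi i}2(b(m+\nu)+\delta_j)}J_{b(m+\nu)+\delta_j}(y)\,Z_m^\nu(\cos\varphi),
\]
where $J_\beta$ is the Bessel function. For $\eta=1$ this is, up to a constant and a power of $y$, the sum estimated in \cite[Theorem 1.4]{TT}. The bound given there, valid for all $\varphi$, corresponds to $O(y^{2\nu})$ as $y\to\infty$. A suitable $\eta$ halves the exponent. Set
\[
F_b:=\{\pi\}\cup\{\pi l/b\mid l\in\mathbb Z,\ 1\le l\le b\}\subset(0,\pi].
\]

\begin{Theorem}\label{key}
Let $b>0$, $\nu\ge0$, $\tau>1$ and $\tau\ge\nu+1$. Suppose that $\delta_j\ge\tau-1$ for all $j$, and that $\eta$ vanishes to order at least $\nu+1$ at $i\theta$ for every $\theta\in F_b$. Then there is $C>0$ such that
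\[
|\sI_\eta(y,\cos\varphi)|\le Cy^{\tau-1}\qquad\text{for }y>0,\ \varphi\in[0,\pi].
\]
\end{Theorem}

\subsection{Idea of the proof}

In the variable $\rho=(2/a)|x|^{a/2}$, the operator $L_{k,a}$ is a direct sum of Bessel operators of orders $b(m+\nu)$, where $b=2/a$ and $\nu=N_k/2-1$. The proof of sufficiency has three steps.

First, we write the kernel as a contour integral in a variable $\zeta$. The conjugate points appear at $\zeta=i\pi l/b$. Raising all the Bessel orders by $\delta$ multiplies the integrand by $e^{-\delta\zeta}$. Hence a linear combination of shifted propagators can cancel the conjugate points, and this is Theorem \ref{key}. The coefficients can be chosen positive, so the $TT^*$ argument gives the homogeneous estimates for each shifted propagator separately. Complex coefficients, which distinguish $t>0$ from $t<0$, give the inhomogeneous end-point.

Second, we compare two nearby shifts. This bounds the inhomogeneous solution in a smoothing norm with half an angular derivative, at the end-point where the Christ--Kiselev lemma is not available.

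These two steps need $2\tau\ge N_k$, and that is too strong for $\cR$ itself. In the third step we apply them to the subsystems $\cR\cap\omega_0^\perp$, $\omega_0\in\bS^{n-1}$, for which $2\tau\ge d_k$ is enough. Near the ray through $\omega_0$, the operator for $\cR$ and the shifted operator for the subsystem differ by $\rho^{-2}$ times an angular operator of order one. The smoothing norm absorbs exactly this error.

Several ingredients are borrowed. Summing the kernel by a Laplace transform and the Gegenbauer generating function is due to Constales, De Bie and Lian \cite{CDL}; see also \cite{DLM}. Ford \cite{F} used a contour integral in two dimensions, and an approach along his lines is announced in \cite{TT}. One-sided dispersive bounds were used for the inhomogeneous end-point in \cite{HZ}. Absorbing errors by Kato smoothing \cite{K} goes back to \cite{ST,RS,BPST1}, and to \cite{BM} for the end-point. The resolvent bound in the appendix is proved by the multiplier method of \cite{BPST2}. We have not seen the use of shifted orders, or the reduction of these estimates to subsystems, elsewhere.

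\subsection{Related problems}

We do not decide for which $(k,a)$ the dispersive estimate holds for $L_{k,a}$ itself. We also do not treat the excluded triple $(p,q,\sigma)=(2,\infty,1)$, fractional powers, or the orthonormal estimates of \cite{MS}.

\subsection{Notation}

We write $\R_+=(0,\infty)$ and $\bS=\bS^{n-1}$. The symbols $\lesssim$ and $\sim$ allow constants that depend on the fixed parameters, such as $\cR$, $k$, $b$, $\tau$ and $\eta$. Inner products $\langle\cdot,\cdot\rangle$ are linear in the first variable, and $(f,g):=\int_\R\langle f(t),g(t)\rangle\,dt$.

\section{Preliminary}

\subsection{Spherical harmonics}

We refer to \cite[Chapter 7]{DX} and \cite[Section 2]{BKO}. Put $\nu=\nu_k:=N_k/2-1$. The angular part of $\Delta_k$ is
\begin{equation}\label{sph}
\Delta_k^{\bS}u=\Delta_{\bS}u+\frac{\nabla w_k}{w_k}\cdot\nabla u-\frac12\sum_{\alpha\in\cR}k(\alpha)\frac{u-u\circ r_\alpha}{(\alpha\cdot\omega)^2},
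\end{equation}
where $\nabla$ is the gradient on $\bS$. It preserves $C^\infty(\bS)$ and is symmetric on that space in $L^2(w_k):=L^2(\bS;w_k\,d\omega)$. Integration by parts, together with the positivity of the reflection terms, gives
\begin{equation}\label{grad}
\|\nabla u\|_{L^2(w_k)}^2\le-\langle\Delta_k^{\bS}u,u\rangle .
\end{equation}
The space $L^2(w_k)$ is the orthogonal sum of the spaces of $k$-spherical harmonics of degree $m=0,1,\dots$, on which $-\Delta_k^{\bS}=m(m+2\nu)$. If $n=1$, only $m=0,1$ occur. Let $\Pi_m$ be the orthogonal projections and
\[
\Lambda_k:=\sum_m(m+\nu)\Pi_m,\qquad\text{so that}\quad\Lambda_k^2=\nu^2-\Delta_k^{\bS}.
\]

Let $n\ge2$, so that $\nu\ge0$. We write $\sH_k^s$ for the Hilbert space with norm $\|(1+\Lambda_k)^su\|_{L^2(w_k)}$. By the positivity of the intertwining operator \cite{R}, there are probability measures $\mu_\omega^k$ on the closed unit ball such that $\Pi_m$ has the kernel
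\begin{equation}\label{proj}
\Pi_m(\omega,\omega')=c_k\int Z_m^\nu(\xi\cdot\omega')\,d\mu_\omega^k(\xi),\qquad c_k^{-1}=\int_\bS w_k\,d\omega .
\end{equation}
We have $|Z_m^\nu|\lesssim(1+m)^{2\nu}$ on $[-1,1]$. The generating function $\sum_mZ_m^\nu(s)z^m=(1-z^2)(1-2sz+z^2)^{-\nu-1}$ gives
\begin{equation}\label{gen}
\Big|\sum_{m=0}^\infty e^{-(m+\nu)\zeta}Z_m^\nu(\cos\varphi)\Big|=\frac{2^{-\nu}|\sinh\zeta|}{|\cosh\zeta-\cos\varphi|^{\nu+1}},\qquad\re\zeta>0.
\end{equation}

\subsection{The shifted operators}

Fix $\tau>0$. For $\beta>-1$, the Hankel transform with kernel $(\rho\lambda)^{1-\tau}J_\beta(\rho\lambda)$ is a unitary involution of $L^2(\R_+;\rho^{2\tau-1}d\rho)$. Let $A_\beta$ be the operator that it takes to multiplication by $\lambda^2$. This is a self-adjoint extension of
\[
-\pa_\rho^2-\frac{2\tau-1}{\rho}\pa_\rho+\frac{\beta^2-(\tau-1)^2}{\rho^2}\qquad\text{on }C_c^\infty(\R_+),
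\]
and it is the Friedrichs extension if $\beta\ge0$. By Weber's integral \cite[Section 13.31]{W}, for $t>0$,
\begin{equation}\label{weber}
e^{-itA_\beta}(\rho,\rho')=\frac{(\rho\rho')^{1-\tau}}{2it}\,e^{i\frac{\rho^2+\rho'^2}{4t}}\,e^{-\frac{\pi i}2\beta}J_\beta\Big(\frac{\rho\rho'}{2t}\Big).
\end{equation}
Let $\cL^q=\cL_k^q:=L^q(\R_+\times\bS;\rho^{2\tau-1}w_k\,d\rho\,d\omega)$. With $b=2/a$ and $\delta\ge0$, define
\[
P_{k,\delta}:=\bigoplus_mA_{b(m+\nu)+\delta}\otimes\Pi_m\qquad\text{on }\cL^2 .
\]
Its domain contains $C_c^\infty(\R_+\times\bS)$.

Set $\rho=b|x|^{a/2}$ and $\omega=x/|x|$. Since $\sigma-1=b\nu$, we have
\[
L_{k,a}=\rho^{-2}\big(b^2\Lambda_k^2-(\rho\pa_\rho+\sigma-1)^2\big).
\]
The realization in \cite{BKO} is diagonalized by the $(k,a)$-generalized Fourier transform, which acts on degree $m$ as a Hankel transform of order $b(m+\nu)$ \cite[Section 5]{BKO}. Therefore
\begin{equation}\label{conj}
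u\mapsto\rho^{\sigma-\tau}u\quad\text{carries $L_{k,a}$ to $P_{k,0}$.}
\end{equation}
For every $q\in[1,\infty]$, this map is a constant multiple of an isometry of $L^q_\tau$ onto $\cL^q$.

A \emph{test function} is an element of $C_c^\infty(\R\times\R_+\times\bS)$. For $P=P_{k,\delta}$ and a test function $f$, put
\[
Gf(t)=G_{k,\delta}f(t):=\int_{-\infty}^te^{-i(t-s)P}f(s)\,ds,\qquad G^*f(t)=\int_t^\infty e^{-i(t-s)P}f(s)\,ds.
\]
Then
\begin{equation}\label{TT}
(G+G^*)f(t)=e^{-itP}\int_\R e^{isP}f(s)\,ds,\qquad\Big\|\int_\R e^{isP}f(s)\,ds\Big\|_{\cL^2}^2=2\re(Gf,f).
\end{equation}
Since $P$ is real, $f(t)\mapsto\overline{f(-t)}$ conjugates $G$ to $G^*$. So $G$ and $G^*$ obey the same estimates in all the norms used below. We prove bounds on test functions and extend them by density.

\subsection{The Keel--Tao argument}

\begin{Theorem}[{\cite[Theorem 1.2]{KT}}]\label{KT}
Let $\tau>0$, and let $U(t)$, $t\in\R$, be uniformly bounded operators from a Hilbert space to $\cL^2$ with $\|U(t)U(s)^*\|_{\cL^1\to\cL^\infty}\lesssim|t-s|^{-\tau}$. Then, for all $\tau$-admissible pairs,
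\[
\|U(t)u\|_{L^p(\R;\cL^q)}\lesssim\|u\|,\qquad\Big\|\int_{-\infty}^tU(t)U(s)^*f(s)\,ds\Big\|_{L^{p_1}(\R;\cL^{q_1})}\lesssim\|f\|_{L^{p_2^*}(\R;\cL^{q_2^*})}.
\]
\end{Theorem}

For $\tau>1$, put
\[
q_0:=\frac{2\tau}{\tau-1},\qquad\cY:=L^2(\R;\cL^{q_0}),\qquad\cY^*=L^2(\R;\cL^{q_0^*}).
\]
We need a one-sided variant of the theorem, as in \cite{HZ}.

\begin{Lemma}\label{oneside}
Let $\tau>1$. Let $P_j$ be finitely many self-adjoint operators on $\cL^2$ with $\|e^{-itP_j}u\|_{\cY}\lesssim\|u\|_{\cL^2}$, and let $c_j\in\mathbb C$. Suppose that $K(t):=\sum_jc_je^{-itP_j}$ satisfies $\|K(t)\|_{\cL^1\to\cL^\infty}\lesssim t^{-\tau}$ for $t>0$. Then $f\mapsto\int_{-\infty}^tK(t-s)f(s)\,ds$ is bounded from $\cY^*$ to $\cY$.
\end{Lemma}

\begin{proof}
For $l\in\mathbb Z$, let $T_l(f,g):=\iint_{2^l\le t-s<2^{l+1}}\langle K(t-s)f(s),g(t)\rangle\,ds\,dt$. We claim that
\begin{equation}\label{dyad}
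|T_l(f,g)|\lesssim2^{l(1-\tau+\tau/q_1+\tau/q_2)}\|f\|_{L^2(\R;\cL^{q_1^*})}\|g\|_{L^2(\R;\cL^{q_2^*})}
\end{equation}
for $(q_1,q_2)$ near $(q_0,q_0)$. By the Cauchy--Schwarz inequality, we may assume that $f$ and $g$ are supported in time intervals of length $2^l$. The dispersive bound then gives \eqref{dyad} for $(q_1,q_2)=(\infty,\infty)$.

Let $(p,q)$ be $\tau$-admissible. By H\"older's inequality, each $e^{-itP_j}$ maps $\cL^2$ to $L^p(\R;\cL^q)$. The dual of this bound yields
\[
|T_l(f,g)|\lesssim\|f\|_{L^{p^*}(\R;\cL^{q^*})}\|g\|_{L^1(\R;\cL^2)}\lesssim2^{l/p^*}\|f\|_{L^2(\R;\cL^{q^*})}\|g\|_{L^2(\R;\cL^2)}.
\]
This is \eqref{dyad} for $(q,2)$, and the case $(2,q)$ is symmetric. The point $(1/q_0,1/q_0)$ lies in the interior of the convex hull of $(0,0)$, $(1/q_0,1/2)$ and $(1/2,1/q_0)$, so interpolation proves the claim.

The bound \eqref{dyad} is the conclusion of \cite[Lemma 4.1]{KT}. From it alone, the summation argument in \cite[Sections 5 and 6]{KT} gives $\sum_l|T_l(f,g)|\lesssim\|f\|_{\cY^*}\|g\|_{\cY^*}$.
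\end{proof}

\subsection{Smoothing estimates and a comparison formula}\label{sec:smooth}

In this subsection $n\ge2$, $\tau>1$ and $b\nu+\delta>0$. Define the dual pair of norms
\[
\|u\|_{\cX}:=\|\rho^{-1}(1+\Lambda_k)^{1/2}u\|_{L^2(\R;\cL^2)},\qquad\|f\|_{\cX^*}:=\|\rho(1+\Lambda_k)^{-1/2}f\|_{L^2(\R;\cL^2)}.
\]
The following proposition is proved in Appendix \ref{app}.

\begin{Proposition}\label{smooth}
We have $\|G_{k,\delta}f\|_{\cX}\le C\|f\|_{\cX^*}$ and $\|e^{-itP_{k,\delta}}u\|_{\cX}\le C\|u\|_{\cL^2}$, where $C$ depends only on $b$ and on a positive lower bound for $b\nu+\delta$.
\end{Proposition}

Let $B:=b\Lambda_k+\delta$. The quadratic form of $P_{k,\delta}$ is
\[
\fq(u,v)=\langle\pa_\rho u,\pa_\rho v\rangle-(\tau-1)^2\langle\rho^{-1}u,\rho^{-1}v\rangle+\langle\rho^{-1}Bu,\rho^{-1}Bv\rangle .
\]
By Hardy's inequality $(\tau-1)\|\rho^{-1}u\|_{\cL^2}\le\|\pa_\rho u\|_{\cL^2}$, its domain is
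\[
Q_k=\{u\in\cL^2\mid\pa_\rho u\in\cL^2,\ \rho^{-1}(1+\Lambda_k)u\in\cL^2\},
\]
which does not depend on $\delta$.

Let $\tilde P=P_{\tilde k,\tilde\delta}$ be a second such operator, with the same $n$, $b$, $\tau$ but possibly another root system. A tilde marks the objects attached to it.

\begin{Lemma}\label{duhamel}
Let $M\colon L^2(w_k)\to L^2(w_{\tilde k})$ be bounded, and suppose that $M\colon\sH_k^1\to\sH_{\tilde k}^1$ and $M^*\colon\sH^1_{\tilde k}\to\sH^1_k$ are bounded as well. Let $M$ act in the variable $\omega$, and put
\[
\cE(u,v):=(\rho^{-1}\tilde BMu,\rho^{-1}\tilde Bv)-(\rho^{-1}Bu,\rho^{-1}BM^*v).
\]
Then, for test functions $f$ and $g$,
\begin{equation}\label{comp}
(MGf,g)=(Mf,\tilde G^*g)+i\,\cE(Gf,\tilde G^*g).
\end{equation}
\end{Lemma}

\begin{proof}
Let $u=Gf$ and $v=\tilde G^*g$. They are $C^1$ with values in $\cL^2_k$ and $\cL^2_{\tilde k}$, and continuous with values in the domains of $P$ and $\tilde P$. They satisfy $\pa_tu=-iPu+f$ and $\pa_tv=-i\tilde Pv-g$. Since $MQ_k\subset Q_{\tilde k}$ and $M^*Q_{\tilde k}\subset Q_k$,
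\[
\frac d{dt}\langle Mu,v\rangle=\langle Mf,v\rangle-\langle Mu,g\rangle+i\big(\tilde\fq(Mu,v)-\fq(u,M^*v)\big).
\]
The first two terms of $\tilde\fq$ and $\fq$ cancel. The function $\langle Mu,v\rangle$ has compact support in $t$, so integration gives \eqref{comp}.
\end{proof}

\section{Proof of the key theorem}

For $y\le1$, Theorem \ref{key} follows from $|J_\beta(y)|\le(y/2)^\beta/\Gamma(\beta+1)$ and $|Z_m^\nu|\lesssim(1+m)^{2\nu}$, because every order is at least $\tau-1$. From now on $y\ge1$.

\subsection{An integral representation}

The function $\cosh$ maps the half-strip $\{\re\zeta>0,\ 0<\im\zeta<\pi\}$ conformally onto the upper half-plane. Let $\Gamma$ be the curve $\zeta(v)$ in this half-strip defined by
\[
\cosh\zeta(v)=v+i/y,\qquad v\in\R,
\]
oriented from $+\infty$ to $+\infty+\pi i$. On $\Gamma$ we have $|e^{-iy\cosh\zeta}|=e$ and $\sinh\re\zeta\ge1/y$. Translating Schl\"afli's contour integral \cite[Section 6.2]{W} by $\pi i/2$ gives, for $\beta>0$,
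\[
e^{-\frac{\pi i}2\beta}J_\beta(y)=\frac1{2\pi i}\int_{\infty-\pi i/2}^{\infty+3\pi i/2}e^{-iy\cosh\zeta-\beta\zeta}\,d\zeta=\frac1{2\pi i}\int_\Gamma e^{-iy\cosh\zeta-\beta\zeta}\,d\zeta .
\]
The deformation is legitimate: on the vertical segments at $\re\zeta=R$ that join the two contours, the integrand is at most $e^{1-\beta R}$ in modulus.

We insert this formula into $\sI_\eta$ and sum under the integral sign, which is allowed by absolute convergence. By \eqref{gen} and $|d\zeta|=dv/|\sinh\zeta|$,
\begin{equation}\label{Phi}
|\sI_\eta(y,\cos\varphi)|\lesssim\int_\R\Phi(\zeta(v))\,dv,\qquad\Phi(\zeta):=\frac{|\eta(\zeta)|\,|\sinh b\zeta|}{|\sinh\zeta|\,|\cosh b\zeta-\cos\varphi|^{\nu+1}}.
\end{equation}

\subsection{Estimates of the integrand}

We use the factorization
\[
|\cosh b\zeta-\cos\varphi|=2s_+s_-,\qquad s_\pm:=\Big|\sinh\frac{b\zeta\pm i\varphi}2\Big|.
\]
If $\re\zeta\ge1$, then $s_+s_-\gtrsim e^{b\re\zeta}$ and $|\eta(\zeta)|\lesssim e^{-(\tau-1)\re\zeta}$. Hence $\Phi(\zeta(v))\lesssim e^{-\tau\re\zeta(v)}\lesssim(1+|v|)^{-\tau}$, and this part of $\Gamma$ contributes $O(1)$ to \eqref{Phi}.

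Now let $\zeta$ lie in the rectangle $0<\re\zeta\le1$, $0<\im\zeta<\pi$. Put $\Theta:=\{\theta\in\R\mid\cos b\theta=\cos\varphi\}$, and choose $\theta\in\Theta$ to minimize $\gamma:=|\zeta-i\theta|$. This $\theta$ belongs to $\Theta_0:=\Theta\cap[-\pi/b,\pi+\pi/b]$, whose cardinality is bounded independently of $\varphi$.

Since $|\sinh z|\ge\frac2\pi\operatorname{dist}(z,i\pi\mathbb Z)$, we have $s_\pm\gtrsim\gamma$. The addition formula for $\sinh$ gives $|\sinh b\zeta|\lesssim s_++s_-$. Thus
\[
|\cosh b\zeta-\cos\varphi|\gtrsim\gamma\,(\gamma+|\sinh b\zeta|).
\]
On the other hand,
\[
|\cosh\zeta-\cos\theta|=2\Big|\sinh\frac{\zeta-i\theta}2\sinh\frac{\zeta+i\theta}2\Big|\lesssim\gamma\,(\gamma+|\zeta|).
\]
As $|\sinh b\zeta|\lesssim|\zeta|$ on the rectangle, these two bounds imply
\[
|\cosh b\zeta-\cos\varphi|\gtrsim\Big|\frac{\sinh b\zeta}\zeta\Big|\,|\cosh\zeta-\cos\theta|,
\]
and therefore
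\[
\Phi(\zeta)\lesssim|\eta(\zeta)|\,\Big|\frac\zeta{\sinh\zeta}\Big|\,\Big|\frac\zeta{\sinh b\zeta}\Big|^\nu\,|\cosh\zeta-\cos\theta|^{-\nu-1}.
\]
In the closed rectangle, the poles of $\zeta/\sinh\zeta$ and $\zeta/\sinh b\zeta$ are simple and lie in $iF_b$. By the hypothesis on $\eta$, the product of the first three factors is bounded. Since $\tau\ge\nu+1$ and $|\cosh\zeta-\cos\theta|\lesssim1$, the last factor is $\lesssim|\cosh\zeta-\cos\theta|^{-\tau}$. So this part of $\Gamma$ contributes at most a constant times
\[
\sum_{\theta\in\Theta_0}\int_\R|v-\cos\theta+i/y|^{-\tau}\,dv\lesssim y^{\tau-1}.
\]
This proves Theorem \ref{key}.\qed

\begin{Corollary}\label{disp}
Let $n\ge2$, $\tau>1$ and $2\tau\ge N_k$. Let $\eta=\sum_jc_je^{-\delta_j\zeta}$ be as in Theorem \ref{key}, with $\nu=\nu_k$. Then
\[
\Big\|\sum_jc_je^{-itP_{k,\delta_j}}\Big\|_{\cL^1\to\cL^\infty}\lesssim t^{-\tau}\qquad\text{for }t>0.
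\]
\end{Corollary}

\begin{proof}
By \eqref{proj} and \eqref{weber}, the modulus of the kernel is
\[
\frac{c_k(\rho\rho')^{1-\tau}}{2t}\Big|\int\sI_\eta\Big(\frac{\rho\rho'}{2t},\xi\cdot\omega'\Big)\,d\mu^k_\omega(\xi)\Big|.
\]
Apply Theorem \ref{key}.
\end{proof}

\section{Estimates for the shifted operators}\label{sec:model}

In this section $n\ge2$, $b>0$, $\tau>1$ and $2\tau\ge N_k$. We drop $k$ from the notation $P_{k,\delta}$, $G_{k,\delta}$, and fix an integer $\ell\ge\nu+1$.

\subsection{The homogeneous estimate}

\begin{Proposition}\label{modelhom}
If $\delta\ge\tau-1$, then $\|e^{-itP_\delta}u\|_{\cY}\lesssim\|u\|_{\cL^2}$.
\end{Proposition}

\begin{proof}
The function
\[
\eta(\zeta):=e^{-\delta\zeta}\prod_{\theta\in F_b}\big(1+e^{-\pi\zeta/\theta}\big)^\ell=\sum_{j\ge0}c_je^{-\delta_j\zeta}
\]
satisfies the hypotheses of Theorem \ref{key}. All its coefficients $c_j$ are positive, and we may label the terms so that $\delta_0=\delta$. Define $U(t)\colon\bigoplus_j\cL^2\to\cL^2$ by
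\[
U(t)(u_j)_j:=\sum_j\sqrt{c_j}\,e^{-itP_{\delta_j}}u_j .
\]
Then $U(t)U(s)^*=\sum_jc_je^{-i(t-s)P_{\delta_j}}$. Corollary \ref{disp} gives the dispersive bound for $t>s$, and taking adjoints gives it for $t<s$. Apply Theorem \ref{KT} to the vector $(u,0,\dots,0)$.
\end{proof}

\subsection{The inhomogeneous end-point estimate}

\begin{Proposition}\label{modelinhom}
If $\delta\ge\tau-1$, then $\|G_\delta f\|_{\cY}\lesssim\|f\|_{\cY^*}$.
\end{Proposition}

\begin{proof}
The points $e^{\pm i\theta/2}$, $\theta\in F_b$, are distinct. By Hermite interpolation there is a polynomial $h(z)=\sum_jh_jz^j$ such that, for every $\theta\in F_b$, the polynomial $1-h$ vanishes to order at least $\ell$ at $e^{-i\theta/2}$, and $h$ does so at $e^{i\theta/2}$. Put $\delta_j:=\delta+j/2$. Then both
\[
e^{-\delta\zeta}-\sum_jh_je^{-\delta_j\zeta}\qquad\text{and}\qquad\sum_j\overline{h_j}\,e^{-\delta_j\zeta}
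\]
satisfy the hypotheses of Theorem \ref{key}. We write
\[
G_\delta=\Big(G_\delta-\sum_jh_jG_{\delta_j}\Big)-\Big(\sum_j\overline{h_j}\,G_{\delta_j}\Big)^*+\sum_jh_j\big(G_{\delta_j}+G_{\delta_j}^*\big).
\]
The first two terms map $\cY^*$ to $\cY$ by Corollary \ref{disp}, Proposition \ref{modelhom} and Lemma \ref{oneside}. The last one does so by \eqref{TT}, Proposition \ref{modelhom} and its dual.
\end{proof}

\subsection{A mixed estimate}

\begin{Proposition}\label{mixed}
If $\delta\ge\tau-1$, then $\|G_\delta f\|_{\cX}\lesssim\|f\|_{\cY^*}$.
\end{Proposition}

\begin{proof}
Let $0<\e\le1$. We use Lemma \ref{duhamel} with $M=1$, $P=P_\delta$ and $\tilde P=P_{\delta+\e}$. Here $\cE(u,v)=\e(\rho^{-1}(2B+\e)u,\rho^{-1}v)$. So there are $c,C>0$, independent of $\e$, with
\[
|\cE(u,v)|\le C\e\|u\|_{\cX}\|v\|_{\cX},\qquad\cE(u,u)\ge c\e\|u\|_{\cX}^2 .
\]
Let $f$ be a test function, $u=Gf$ and $\tilde u=\tilde Gf$. Proposition \ref{smooth} shows that $\|u\|_{\cX}<\infty$. Formula \eqref{comp} reads
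\begin{equation}\label{comp2}
(u-\tilde u,g)=i\,\cE(u,\tilde G^*g).
\end{equation}
We draw two conclusions from it. First, letting $g$ vary and using Proposition \ref{smooth},
\[
\|u-\tilde u\|_{\cX}\le C'\e\|u\|_{\cX},
\]
with $C'$ independent of $\e$. Second, taking $g=f$ and using Proposition \ref{modelinhom} for both shifts,
\[
|\cE(u,\tilde G^*f)|\le C_\e\|f\|_{\cY^*}^2 .
\]
Finally, $v:=\tilde u+\tilde G^*f$ is a free solution by \eqref{TT}. Proposition \ref{smooth} and the dual of Proposition \ref{modelhom} give $\|v\|_{\cX}\le C_\e\|f\|_{\cY^*}$.

Insert $u=(u-\tilde u)+v-\tilde G^*f$ into the second argument of $\cE(u,u)$. We obtain
\[
c\e\|u\|_{\cX}^2\le CC'\e^2\|u\|_{\cX}^2+CC_\e\|u\|_{\cX}\|f\|_{\cY^*}+C_\e\|f\|_{\cY^*}^2 .
\]
Fixing $\e<c/(2CC')$ completes the proof.
\end{proof}

\section{Localization on the sphere}\label{sec:loc}

Let $n\ge2$ and $\omega_0\in\bS$. The set $\cR_0:=\cR\cap\omega_0^\perp$ is a root system, possibly empty, and its reflection group $\mathfrak C_0$ fixes $\omega_0$. Put $k_0:=k|_{\cR_0}$. By \eqref{dk},
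\begin{equation}\label{N0}
N_{k_0}\le d_k,\qquad\text{with equality for some }\omega_0 .
\end{equation}
Let $V$ be a closed spherical cap of positive radius, centered at $\omega_0$, which meets none of the hyperplanes $\alpha^\perp$ with $\alpha\in\cR\setminus\cR_0$. The function $W:=\prod_{\alpha\in\cR\setminus\cR_0}|\alpha\cdot\omega|^{k(\alpha)/2}$ is $\mathfrak C_0$-invariant, it is smooth and positive on $V$, and $w_k=W^2w_{k_0}$. In particular $w_k\sim w_{k_0}$ on $V$. By \eqref{sph},
\[
Du:=(\Delta_k^{\bS}-\Delta_{k_0}^{\bS})u=2\frac{\nabla W}{W}\cdot\nabla u-\frac12\sum_{\alpha\in\cR\setminus\cR_0}k(\alpha)\frac{u-u\circ r_\alpha}{(\alpha\cdot\omega)^2}.
\]
For $\alpha\notin\cR_0$ we have $|\alpha\cdot\omega|\gtrsim1$ on $V\cup r_\alpha V$, and $w_k$ is invariant under $r_\alpha$. Hence, for $u\in C^\infty(\bS)$,
\begin{equation}\label{D}
\|Du\|_{L^2(V;w_k)}\lesssim\|u\|_{L^2(w_k)}+\|\nabla u\|_{L^2(w_k)}.
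\end{equation}
If $u$ is supported in $V$, the same bound holds for $\|Du\|_{L^2(w_k)}$.

Let $\chi$ be a real smooth function of $\omega\cdot\omega_0$, supported in the interior of $V$ and equal to $1$ near $\omega_0$. Let $M\colon L^2(w_k)\to L^2(w_{k_0})$ be multiplication by $\chi W$. Its adjoint $M^*$ is multiplication by $\chi/W$.

\begin{Lemma}\label{commutator}
For $|s|\le2$, the maps $M\colon\sH^s_k\to\sH^s_{k_0}$ and $M^*\colon\sH^s_{k_0}\to\sH^s_k$ are bounded. If $B=b\Lambda_k$ and $\tilde B=b\Lambda_{k_0}+\delta$, then
\begin{equation}\label{half}
|\langle\tilde BMu,\tilde Bv\rangle-\langle Bu,BM^*v\rangle|\lesssim\|u\|_{\sH_k^{1/2}}\|v\|_{\sH_{k_0}^{1/2}}\qquad\text{for }u\in\sH^1_k,\ v\in\sH^1_{k_0}.
\end{equation}
\end{Lemma}

\begin{proof}
By density we may work with smooth $u$ and $v$. Let $\psi$ be $\chi W$ or $\chi/W$. Since $\psi$ is $\mathfrak C_0$-invariant, it commutes with the reflection terms of $\Delta_{k_0}^{\bS}$. Thus
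\[
[\Delta_{k_0}^{\bS},\psi]u=2\nabla\psi\cdot\nabla u+(\Delta_{k_0}^{\bS}\psi)u,
\]
and the coefficients on the right are smooth and supported in $V$. Put
\begin{align*}
R&:=\Lambda_{k_0}^2M-M\Lambda_k^2=(\nu_{k_0}^2-\nu_k^2)M-[\Delta^{\bS}_{k_0},M]+MD,\\
R'&:=\Lambda_k^2M^*-M^*\Lambda_{k_0}^2=(\nu_k^2-\nu_{k_0}^2)M^*-[\Delta^{\bS}_{k_0},M^*]-DM^* .
\end{align*}
By \eqref{D}, and by \eqref{grad} for $k$ and $k_0$, the maps $R\colon\sH^1_k\to\sH^0_{k_0}$ and $R'\colon\sH^1_{k_0}\to\sH^0_k$ are bounded. It follows that $M$ and $M^*$ are bounded for $s=2$. They are clearly bounded for $s=0$, so interpolation and duality give the first assertion.

Since $\langle Ru,v\rangle=-\langle u,R'v\rangle$, the map $R$ is also bounded from $\sH^0_k$ to $\sH^{-1}_{k_0}$. By interpolation it is bounded from $\sH_k^{1/2}$ to $\sH_{k_0}^{-1/2}$. The same is then true of
\[
\tilde B^2M-MB^2=b^2R+(2b\delta\Lambda_{k_0}+\delta^2)M,
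\]
and this is \eqref{half}.
\end{proof}

\section{Proof of the main theorems}

We first treat $L_{k,a}$. By \eqref{conj}, it suffices to study $P:=P_{k,0}$ in the spaces $\cL^q$. The unweighted statements correspond to $\tau=\sigma$. Write $G=G_{k,0}$.

\subsection{Sufficiency}

Suppose first that $n\ge2$, $N_k>2$ and $2\tau\ge d_k$. Then $d_k>2$. This is clear for $n\ge3$, and for $n=2$ one takes $x$ in \eqref{dk} orthogonal to a root with $k(\alpha)>0$. Hence $\tau>1$ and $b\nu_k>0$, so Section \ref{sec:smooth} applies to $P$.

Fix $\omega_0\in\bS$, take $k_0$, $\chi$ and $M$ as in Section \ref{sec:loc}, and let $\tilde P:=P_{k_0,\tau-1}$. By \eqref{N0} we have $2\tau\ge N_{k_0}$. Propositions \ref{modelinhom} and \ref{mixed} therefore give
\[
\|\tilde G^*g\|_{\tilde\cY}+\|\tilde G^*g\|_{\tilde\cX}\lesssim\|g\|_{\tilde\cY^*}.
\]
The operator $M$ maps $\cY^*$ to $\tilde\cY^*$ because $w_k\sim w_{k_0}$ on $V$. By Lemma \ref{commutator}, it maps $\cX^*$ to $\tilde\cX^*$, and $|\cE(u,v)|\lesssim\|u\|_{\cX}\|v\|_{\tilde\cX}$. So \eqref{comp} yields
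\[
|(MGf,g)|\lesssim\big(\min\{\|f\|_{\cY^*},\|f\|_{\cX^*}\}+\|Gf\|_{\cX}\big)\|g\|_{\tilde\cY^*}.
\]
This bounds $\|MGf\|_{\tilde\cY}$, which is comparable to $\|\chi Gf\|_{\cY}$. Finitely many of the sets $\{\chi=1\}$ cover $\bS$. Summing over them, we obtain
\begin{equation}\label{glue}
\|Gf\|_{\cY}\lesssim\min\{\|f\|_{\cY^*},\|f\|_{\cX^*}\}+\|Gf\|_{\cX}.
\end{equation}

We use \eqref{glue} twice. Together with Proposition \ref{smooth}, it gives $\|Gf\|_{\cY}\lesssim\|f\|_{\cX^*}$. The same bound holds for $G^*$, so by duality $\|Gf\|_{\cX}\lesssim\|f\|_{\cY^*}$. Inserting this into \eqref{glue} gives the double end-point estimate
\[
\|Gf\|_{\cY}\lesssim\|f\|_{\cY^*}.
\]

By \eqref{TT} and duality, $\|e^{-itP}u\|_{\cY}\lesssim\|u\|_{\cL^2}$. Unitarity and H\"older's inequality then give the homogeneous estimate for every $\tau$-admissible pair. The end-point homogeneous estimate and its dual, together with the last display, show that $G$ and $G^*$ map both $L^1(\R;\cL^2)$ and $\cY^*$ into $L^\infty(\R;\cL^2)\cap\cY$. By interpolation they map $L^{p_2^*}(\R;\cL^{q_2^*})$ to $L^{p_1}(\R;\cL^{q_1})$ for all $\tau$-admissible pairs. Finally,
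\[
\int_0^te^{-i(t-s)P}f(s)\,ds=G(1_{s>0}f)(t)-G^*(1_{s<0}f)(t).
\]
This proves part (i) for $L_{k,a}$, on $\R$, in the setting of Theorem \ref{weighted}.

Two cases of Theorem \ref{global}\,(i) remain, both with $\tau=\sigma$ and both already known. If $n=1$ and $\sigma\ge1/2$, the two orders $\beta=b(m+\nu)$ satisfy $\beta\ge\sigma-1\ge-1/2$. Hence $|J_\beta(y)|\lesssim y^{\sigma-1}$ for all $y>0$, and \eqref{weber} gives $\|e^{-itP}\|_{\cL^1\to\cL^\infty}\lesssim|t|^{-\sigma}$. If $n=2$ and $k\equiv0$, then $\sigma=1$ and $P$ is the Laplacian of a flat cone. The bound $\|e^{-itP}\|_{\cL^1\to\cL^\infty}\lesssim|t|^{-1}$ is then proved in \cite{F}, and is also the case $\nu=0$ of \cite[Theorem 1.4]{TT}. In both cases Theorem \ref{KT} applies.

\subsection{Necessity}\label{sec:nec}

Let $n\ge1$ and $0<2\tau<d_k$. Choose $\omega_0$ with $N_{k_0}=d_k$, and $\phi\in C_c^\infty((-1,1);[0,1])$ with $\phi=1$ on $[-\frac12,\frac12]$. For large $R$, put
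\[
u_R(\rho,\omega):=\phi(\rho-R)\psi_R(\omega),\qquad\psi_R(\omega):=\phi\big(R^2(1-\omega\cdot\omega_0)\big).
\]
The weight $w_{k_0}$ depends only on the component of $\omega$ orthogonal to $\omega_0$, and it is homogeneous of degree $d_k-n$. So a cap of radius comparable to $1/R$ around $\omega_0$ has $w_k$-measure comparable to $R^{1-d_k}$. Consequently
\[
\|u_R\|_{\cL^q}\sim m_R^{1/q}\quad(1\le q\le\infty),\qquad m_R:=R^{2\tau-d_k}\to0\quad(R\to\infty).
\]

We claim that $\|\Lambda_k^2\psi_R\|_{L^2(w_k)}\lesssim R^2\|\psi_R\|_{L^2(w_k)}$. This is trivial for $n=1$. For $n\ge2$ and $s=\omega\cdot\omega_0$, formula \eqref{sph} gives
\[
\Delta_{k_0}^{\bS}[g(s)]=(1-s^2)g''(s)-(N_{k_0}-1)s\,g'(s).
\]
Since $1-s^2\lesssim R^{-2}$ on the support of $\psi_R$, we get $\Delta_{k_0}^{\bS}\psi_R=O(R^2)$ there. The remaining term $D\psi_R$ is controlled by \eqref{D} and $\nabla\psi_R=O(R)$. This proves the claim.

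As $\rho\sim R$ on the support of $u_R$, it follows that $\|Pu_R\|_{\cL^2}\lesssim\|u_R\|_{\cL^2}$. By the inequality $\|e^{-itP}u-u\|\le|t|\|Pu\|$, there is $t_0>0$, independent of $R$, such that
\[
\re\langle e^{-itP}u_R,u_R\rangle\ge\tfrac12\|u_R\|_{\cL^2}^2\qquad\text{for }|t|\le t_0 .
\]
For such $t$, H\"older's inequality gives
\[
\|e^{-itP}u_R\|_{\cL^q}\gtrsim m_R^{1/q},\qquad\Big\|\int_0^te^{-i(t-s)P}u_R\,ds\Big\|_{\cL^{q_1}}\gtrsim|t|\,m_R^{1/q_1}.
\]
On any interval $[-T,T]$, the homogeneous estimate would therefore force $m_R^{1/q}\lesssim m_R^{1/2}$. The inhomogeneous estimate with $f(s)=u_R$ would force $m_R^{1/q_1}\lesssim m_R^{1-1/q_2}$. As $R\to\infty$, the first is false for $q>2$, and the second is false unless $q_1=q_2=2$. This proves part (ii) for $L_{k,a}$, with and without weights.

For Remark \ref{rem}\,(3), let $\tau>0$ be arbitrary and apply the same argument to $u_\lambda(\rho,\omega)=u(\lambda\rho,\omega)$, where $u\in C_c^\infty(\R_+\times\bS)$ is fixed and non-zero. Now $\|Pu_\lambda\|_{\cL^2}\lesssim\lambda^2\|u_\lambda\|_{\cL^2}$, so $\|e^{-itP}u_\lambda\|_{\cL^q}\gtrsim\lambda^{-2\tau/q}$ for $|t|\le c\lambda^{-2}$. The homogeneous estimate forces $\lambda^{-2/p-2\tau/q}\lesssim\lambda^{-\tau}$ as $\lambda\to\infty$, that is, $1/p+\tau/q\ge\tau/2$.

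\subsection{From $L_{k,a}$ to $H_{k,a}$}

For $|\theta|<\pi/2$ and $t=\tan\theta$, the representation of \cite{BKO} gives the identity (see \cite[Section 6.3]{TT})
\[
e^{-i\theta H_{k,a}}=V_t\,e^{-itL_{k,a}/a},\qquad V_tu(x):=e^{-it|x|^a/a}(1+t^2)^{\sigma/2}u\big((1+t^2)^{1/a}x\big).
\]
Hence
\[
\int_0^\theta e^{-i(\theta-\theta')H_{k,a}}f(\theta')\,d\theta'=V_t\int_0^te^{-i(t-s)L_{k,a}/a}\,\frac{V_s^{-1}f(\arctan s)}{1+s^2}\,ds .
\]
Moreover $\|V_tu\|_{L^q_\tau}=(1+t^2)^{\tau(1/2-1/q)}\|u\|_{L^q_\tau}$ for $1\le q\le\infty$. All powers of $1+t^2$ are bounded above and below for $|t|\le1$. So, for $T\le\pi/4$ and arbitrary exponents, each estimate for $H_{k,a}$ on $[-T,T]$ is equivalent to the same estimate for $L_{k,a}$ on $[-a^{-1}\tan T,a^{-1}\tan T]$.

This transfers the negative results for every $T$, since failure on an interval implies failure on any larger one. It transfers the positive results for $T\le\pi/4$. For larger $T$, divide $[0,T]$ and $[-T,0]$ into intervals of length at most $\pi/4$. The homogeneous estimate follows by unitarity. In the Duhamel integral, the part with both times in the same interval is a translate of the short-time estimate. Each of the other parts factors through $L^2$ and is bounded by the homogeneous estimate and its dual. This completes the proofs of Theorems \ref{main}, \ref{global} and \ref{weighted}.\qed

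\appendix

\section{Proof of the smoothing estimates}\label{app}

We follow the multiplier method of \cite{BPST2} and keep track of the dependence on the order.

\begin{Lemma}\label{resolvent}
Let $\beta>0$, $z\in\mathbb C\setminus[0,\infty)$ and $f\in C_c^\infty(\R_+)$. Then, in $L^2(\R_+;\rho^{2\tau-1}d\rho)$,
\[
\beta\,\|\rho^{-1}(A_\beta-z)^{-1}f\|\le(2+\beta^{-1})\|\rho f\|.
\]
\end{Lemma}

\begin{proof}
Conjugating by $\rho^{\tau-1/2}$, we may assume $\tau=1/2$, so that the measure is $d\rho$. Write $z=-\kappa^2$ with $\re\kappa>0$, and put $u=(A_\beta-z)^{-1}f$. Then $u$ is a multiple of $\sqrt\rho\,I_\beta(\kappa\rho)$ near $0$ and of $\sqrt\rho\,K_\beta(\kappa\rho)$ near $\infty$. So all the integrals below converge and there are no boundary terms. The function $\psi:=u'+\kappa u$ satisfies
\begin{equation}\label{ode}
-\psi'+\kappa\psi+(\beta^2-\tfrac14)\rho^{-2}u=f .
\end{equation}
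Put
\[
X^2:=\int_0^\infty(1+2\rho\re\kappa)|\psi|^2\,d\rho,\qquad Y^2:=\int_0^\infty(1+2\rho\re\kappa)\rho^{-2}|u|^2\,d\rho .
\]
An integration by parts shows that $Y^2=2\re\int_0^\infty\rho^{-1}u\overline\psi\,d\rho$. In particular $Y\le2X$. Multiplying \eqref{ode} by $2\rho\overline\psi$, integrating and taking real parts, we find
\[
E^2:=X^2+(\beta^2-\tfrac14)Y^2=2\re\int_0^\infty\rho f\overline\psi\,d\rho\le2X\|\rho f\|.
\]
From $Y\le2X$ we get $\beta Y\le E$. Then $X^2\le E^2+Y^2/4\le(1+(2\beta)^{-2})E^2$. Hence $\beta\|\rho^{-1}u\|\le\beta Y\le E\le(2+\beta^{-1})\|\rho f\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Write $P=P_{k,\delta}$ and $G=G_{k,\delta}$. The orders $\beta_m=b(m+\nu)+\delta$ satisfy $\beta_m\ge\beta_0>0$ and $1+m+\nu\le(\beta_0^{-1}+b^{-1})\beta_m$. Expanding in $k$-spherical harmonics and using Lemma \ref{resolvent}, we obtain
\[
\|\rho^{-1}(1+\Lambda_k)^{1/2}(P-z)^{-1}f\|_{\cL^2}\le C\|\rho(1+\Lambda_k)^{-1/2}f\|_{\cL^2}
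\]
for $f\in C_c^\infty(\R_+\times\bS)$, uniformly in $z\notin[0,\infty)$, with $C$ as in the proposition.

The rest is Kato's argument \cite{K}. For a test function $f$ and $\e>0$,
\[
\int_\R e^{it\lambda}e^{-\e t}Gf(t)\,dt=-i(P-\lambda-i\e)^{-1}\int_\R e^{it\lambda}e^{-\e t}f(t)\,dt .
\]
Plancherel's theorem gives $\|e^{-\e t}Gf\|_{\cX}\le C\|e^{-\e t}f\|_{\cX^*}$. Letting $\e\to0$ proves the first estimate. The second follows from it by \eqref{TT} and duality.
\end{proof}

\end{document}
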